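\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,eucal,enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{seam_theorem}{Seam Theorem~\ref{theorem:seam}}
\newtheorem*{circle_theorem}{Universal Circle Theorem~\ref{theorem:circle}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\EE{\mathcal E}
\newcommand\EEbar{\overline{\mathcal E}}
\newcommand\Su{S^1_{\textnormal{univ}}}

\begin{document}

\title{The seam of a zipper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal zipper for a hyperbolic 3-manifold $M$ consists of two disjoint invariant trees
in the sphere at infinity. Calegari and Loukidou proved that the ends of the two trees
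fill out one and the same circle, on which $\pi_1(M)$ acts faithfully and preserves two
laminations. We give a short proof of their theorem. We show that a Baire generic point
of the sphere lies in neither tree, but can be reached by an arc from each. The set of all
such points, which we call the {\em seam}, is circularly ordered, and its order completion
is the universal circle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two disjoint trees can both be dense in the 2-sphere. When this happens in the sphere at
infinity of a hyperbolic 3-manifold $M$, and each tree is invariant under $\pi_1(M)$, the
pair is what Calegari and Loukidou \cite{Zippers} call a {\em zipper}. The ends of a tree
in the sphere are circularly ordered, so a zipper comes with two candidates for a circle
at infinity. Their Universal Circle Theorem (\cite{Zippers}, Theorem~2.32) says that for a
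minimal zipper both candidates really are circles, and that they are the same circle.

It would be easy to see why, if there were plenty of points outside the trees at which
an end of one tree met an end of the other. Such points would run counterclockwise as seen
from one tree and clockwise as seen from the other, like the equator seen from the two
poles. We call the set of these points the {\em seam}. On the face of it the seam might be
empty, but in fact it is most of the sphere. Our proof has two steps:
\begin{enumerate}
\item{a single disk that meets each tree in a path-connected set, moved around by the
group, forces a generic point of the sphere into the seam; and}
\item{the intervals of the seam are cut out by open disks in the sphere, so its
completion is a circle, and both sets of ends fit into this circle.}
\end{enumerate}

\subsection{Seams and bridges}

The proof in \cite{Zippers} builds the two circles separately. This involves describing the
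points added in the completion (the {\em ideal gaps}), proving separability, counting the
remaining gaps, and applying a construction of Frankel \cite{Frankel}. The action on each
circle is then shown to be minimal, with cyclic point stabilizers. Finally the circles are
compared by means of {\em bridges}, which are arcs passing from one tree to the other. These
come in two types, and a bridge of the second type lands in the middle of a tree, so that one
must find a place for it among the ends.

Seam points are the midpoints of bridges of the first type. Once we know that they
exist, none of the other steps just listed is needed. There is only one circle to build, its
separability comes from the density of an orbit in the sphere, and the action is faithful
because a dense subset of the circle is literally a subset of the sphere.

\subsection{Earlier work}

We keep three ideas from \cite{Zippers}, and prove them again in the form we need.
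Lemma~\ref{lemma:unique} is essentially their Lemma~2.4. Lemma~\ref{lemma:synapse} is a
condensed version of their Proposition~2.22, and its last step is a variant of Serre's
argument about products of elliptic automorphisms of a tree (\cite{Serre}, \S~I.6.5).
Lemma~\ref{lemma:sides} is a form of their theta graph argument (Lemma~2.25).

The word {\em synapse} is due to Kim \cite{Kim}. The Jordan curves we use are what he calls
{\em fences}; he uses them, together with nested disks, to analyze the fixed points of
group elements. For closed $M$, Calegari and Loukidou \cite{Wheels} have since shown that
a minimal zipper comes from an invariant Peano curve, and shrinking disks play a part
there too, as they do for Cannon--Thurston \cite{Cannon_Thurston}. That theorem is much
stronger than the one proved here, but it builds on \cite{Zippers} and \cite{Kim}.
End circles are constructed in other settings in \cite{AHLZ} and \cite{Calegari_Gwynne}.
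We use no result from any of these papers. Our contribution is the Baire category argument,
and the observation that the whole theorem can be read off from the seam.

\subsection{Statement of Results}

In \S~\ref{section:trees} we recall the definitions. In \S~\ref{section:seam} we define the
seam and prove the

\begin{seam_theorem}
The seam of a minimal zipper is a residual subset of the sphere at infinity. In particular
it is nonempty.
\end{seam_theorem}

In \S~\ref{section:circle} we order the seam and deduce the

\begin{circle_theorem}[Calegari--Loukidou]
Suppose $Z^\pm$ is a minimal zipper for a hyperbolic 3-manifold $M$. The order completion
$\Su$ of its seam is a circle, and the end circles of $Z^+$ and of $Z^-$ are both
canonically and equivariantly isomorphic to it. The group $\pi_1(M)$ acts faithfully on
$\Su$ by homeomorphisms, and preserves the laminations $\Lambda^\pm$ determined by $Z^\pm$.
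\end{circle_theorem}

The proof in \cite{Zippers} is written for closed oriented $M$. Ours applies without change
if $M$ has cusps or is nonorientable.

\section{Trees}\label{section:trees}

This section sets up the objects that appear in the statement of the theorem. The
definitions are those of \cite{Zippers}, \S~2.

\subsection{Conventions}

Let $M$ be a complete hyperbolic 3-manifold of finite volume, and let $G=\pi_1(M)$.
Write $S^2$ for the sphere at infinity, with an orientation and a round metric.
We use two standard facts about the action of $G$ on $S^2$ (see e.g.\/ \cite{Ratcliffe}):
\begin{enumerate}[(G1)]
\item{$G$ is countable and every orbit is dense; and}
\item{every $g\ne 1$ has fixed points $a$ and $r$ (equal if $g$ is parabolic) such that, as
$n\to+\infty$, we have $g^n\to a$ uniformly on compact subsets of $S^2-r$, and
$g^{-n}\to r$ uniformly on compact subsets of $S^2-a$.}
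\end{enumerate}

An {\em arc} is an embedded closed interval; any path with distinct endpoints contains an arc
with the same endpoints. We use the Jordan--Schoenflies theorem, and the fact that every
finite tree in $S^2$ is carried to a polygonal one by a homeomorphism of $S^2$
(\cite{Moise}, \S\S~9--10). The {\em tips} (1-valent vertices) of such a tree are circularly
ordered by walking counterclockwise around it, and
\begin{enumerate}[(P1)]
\item{three tips $x,y,z$ are positively ordered if and only if, in the tripod they span,
the leg to $y$ leaves the arc from $x$ to $z$ on the right; and}
\item{two pairs of tips that are joined by disjoint arcs of the tree do not link.}
\end{enumerate}

\subsection{Zippers}

\begin{definition}[Zipper]
A {\em zipper} consists of two disjoint subsets $Z^+,Z^-$ of $S^2$, its {\em halves}, which
are nonempty, path-connected and $G$-invariant.
\end{definition}

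By (G1) both halves are dense. The letter $Z$ will stand for either one.

\begin{lemma}[Unique arc]\label{lemma:unique}
If $X\subset S^2$ is disjoint from one of the halves, then two points of $X$ are joined by
at most one arc in $X$.
\end{lemma}
\begin{proof}
Otherwise $X$ contains a Jordan curve. Each half is dense, so it meets both sides of the
curve, and is path-connected, so it meets the curve.
\end{proof}

Write $[x,y]$ for the arc in $Z$ from $x$ to $y$ (a point, if $x=y$). A subset of $Z$ is
path-connected exactly when it contains $[x,y]$ whenever it contains $x$ and $y$. The
{\em hull} of a set is the union of the arcs between its points. The hull of a nonempty
finite set is a finite tree, and we call it a {\em finite subtree}.

A {\em branch} at $p\in Z$ is a path component $H$ of $Z-p$. Note that $Z-H$ is also
path-connected, since each of its points is joined to $p$ outside $H$.

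\begin{definition}[Minimal]
A zipper is {\em minimal} if each half is the hull of every orbit that it contains.
\end{definition}

For the rest of the paper we fix a minimal zipper. Minimality is used only through the
following lemma.

\begin{lemma}[Minimality]\label{lemma:minimal}
Every orbit in $Z$ meets every branch of $Z$; there are at least two branches at every point;
and $Z$ is meager in $S^2$.
\end{lemma}
\begin{proof}
An orbit that missed a branch $H$ would have its hull in $Z-H$. For any $x\in Z$, the set
$Z$ is the union of the countably many arcs $[gx,hx]$. Given $p$, choose $x$ outside the
countable set $Gp$; then $p$ is interior to one of these arcs, so there are two branches at
$p$. Each of the arcs is closed, and is nowhere dense because it misses the other half.
\end{proof}

\subsection{Ends}\label{subsection:ends}

If $K$ is a finite subtree, each path component of $Z-K$ is a branch at the point where
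arcs from that component first reach $K$. An {\em end} $e$ of $Z$ is a choice of one such
component $e(K)$ for every $K$, with $e(K')\subset e(K)$ whenever $K\subset K'$.
Let $\EE(Z)$ be the set of ends. (This is the end space of \cite{Zippers}: our path
components are the components in the path topology used there, and every finite subtree is
interior by Lemma~\ref{lemma:minimal}.) We say $e$ {\em lies in} a branch $H$ if
$e(K)\subset H$ for all large $K$. If it does not, $e(K)$ is disjoint from $H$ for all large $K$.

Given finitely many distinct ends $e_i$, choose $K$ so that the $e_i(K)$ are distinct, and
choose points $x_i\in e_i(K)$. The $x_i$ are the tips of their hull, and we order the $e_i$ in
the same way as these tips. Other choices do not alter any tripod near its center, so by (P1)
this defines a circular order on $\EE(Z)$. Because $H$ and $Z-H$ are both path-connected,
(P2) shows that {\em the ends lying in a branch $H$ form an interval}; i.e.\/ no two of them
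link two of the remaining ends.

Let $\EEbar(Z)$ be the order (Dedekind) completion of $\EE(Z)$. A {\em gap} is a pair of
distinct points for which one of the two open intervals between them is empty.

\begin{definition}[End circle]
The {\em end circle} $S^1(Z)$ is the quotient of $\EEbar(Z)$ in which the two points of each
gap are identified.
\end{definition}

That this is a circle is part of what we have to prove.

\section{The seam}\label{section:seam}

The main result of this section is Theorem~\ref{theorem:seam}. We find one point that
can be reached from both halves, use it to build a disk, and use the disk to find many more.

\subsection{Synapses}

\begin{definition}[Seam]
A point $x\in S^2$ is {\em accessible} from $Z$ if $Z\cup\{x\}$ is path-connected.
A {\em synapse} is a point accessible from both halves. The {\em seam} $\Sigma$ is the set of
synapses that belong to neither half.
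\end{definition}

\begin{lemma}[Synapses exist]\label{lemma:synapse}
There is a synapse.
\end{lemma}
\begin{proof}
Say that $g$ {\em pivots} about $p\in Z$ if $gp=p$ and $p\in[x,gx]$ for all $x\in Z$. In that
case $p$ is the only fixed point of $g$ in $Z$, and $g$ preserves no branch at $p$.

Suppose there is no synapse. Let $g\ne 1$, with $a,r$ as in (G2), and let $Z$ be a half from
which $a$ is not accessible. If some arc $[x,gx]$ in $Z$ missed $r$, its images under
$g^n$ for $n\ge 0$ would concatenate to a path in $Z$ converging to $a$. Hence $r\in Z$ and $g$
pivots about $r$. Now $r$ must be inaccessible from the other half, so the same argument for
$g^{-1}$ shows that $g$ pivots about $a$ in that half. Thus every $g\ne 1$ pivots about some
point $p(g)$ of $Z^+$.

Let $g$, $h$ and $gh$ be nontrivial, and put $m=p(gh)$ and $m'=hm$, so that $gm'=m$. Suppose
$m\ne m'$. Let $H$ be the branch at $m$ containing $m'$, and $H'$ the branch at $m'$
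containing $m$. The points $p(g)$ and $p(h)$ are interior to $[m,m']$, so they belong to
$H\cap H'$. Therefore $hH=H'$ and $gH'=H$, and $gh$ preserves a branch at $m$, which is
impossible. So $m=m'$, and $p(g)=m=p(h)$. Since also $p(g)=p(g^{-1})$, all of $G$ fixes one
point, contrary to (G1).
\end{proof}

\subsection{Convex disks}

Call a closed disk $\Delta\subset S^2$ {\em convex} if $\Delta\cap Z^+$ and $\Delta\cap Z^-$ are
both path-connected. Translates of convex disks are convex.

\begin{lemma}[Convex disk]\label{lemma:disk}
There is a convex disk.
\end{lemma}
\begin{proof}
Let $s$ be a synapse and $s'\ne s$ a translate of it. There are arcs from $s$ to $s'$ in
$Z^+\cup\{s,s'\}$ and in $Z^-\cup\{s,s'\}$. Their union is a Jordan curve $C$ that meets each
half in a path-connected set. Let $\Delta$ be a closed disk bounded by $C$, and let
$x,y\in\Delta\cap Z$. If $[x,y]$ left $\Delta$, it would contain a subarc $[u,v]$ with
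endpoints on $C$ and interior outside $\Delta$. But $C\cap Z$ is path-connected, so
$[u,v]\subset C$.
\end{proof}

\begin{lemma}[Shrinking]\label{lemma:shrink}
Every nonempty open set $U\subset S^2$ contains a translate of any given closed disk $\Delta$.
\end{lemma}
\begin{proof}
Take $g\ne 1$ with $a,r$ as in (G2). By (G1) there are $h,k\in G$ with $ha\in U$ and
$r\notin k\Delta$. Then $hg^nk\Delta\subset U$ for large $n$.
\end{proof}

\subsection{Generic points}

\begin{theorem}[Seam]\label{theorem:seam}
The seam of a minimal zipper is a residual subset of the sphere at infinity. In particular
it is nonempty.
\end{theorem}
\begin{proof}
Let $W_n$ be the union of the interiors of all convex disks of diameter less than $1/n$.
This set is open, and it is dense by Lemmas~\ref{lemma:disk} and~\ref{lemma:shrink}.

A point $x\in\bigcap_n W_n$ is interior to arbitrarily small convex disks, so there is a
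nested sequence $\Delta_1\supset\Delta_2\supset\cdots$ of them shrinking to $x$. For either half
$Z$, choose $z_n\in\Delta_n\cap Z$. By convexity $[z_n,z_{n+1}]\subset\Delta_n$, so these arcs
concatenate to a path in $Z$ converging to $x$. Thus $x$ is a synapse.

It follows that $\Sigma$ contains $\bigcap_n W_n-(Z^+\cup Z^-)$. This set is residual by
Lemma~\ref{lemma:minimal}, and nonempty by Baire's theorem.
\end{proof}

\section{The universal circle}\label{section:circle}

In this section we complete the seam to a circle, and then recognize the end circles and the
laminations in it. The outcome is Theorem~\ref{theorem:circle}.

\subsection{Ordering the seam}

The set $Z^+\cup\Sigma$ is path-connected and disjoint from $Z^-$, so by
Lemma~\ref{lemma:unique} any two of its points $x,y$ are joined in it by a unique arc
$[x,y]^+$. The interior of this arc is in $Z^+$, because $Z^+\cup\{x,y\}$ is already
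path-connected. Hence any finite set of two or more seam points is the set of tips of its hull
in $Z^+\cup\Sigma$. This gives a circular order on $\Sigma$, the {\em $+$ order}.

A seam point $b$ also determines an end of $Z^+$: to each $K$, assign the component of $Z^+-K$
through which arcs from $Z^+$ arrive at $b$. Distinct seam points $b,b'$ lie in different
branches at any interior point of $[b,b']^+$, and three seam points are ordered by the same
tripod as the corresponding ends. So we may regard $\Sigma$, with the $+$ order, as a subset of
$\EE(Z^+)$. In the same way we define $[x,y]^-$ and the {\em $-$ order}, with which $\Sigma$ is a
subset of $\EE(Z^-)$.

For distinct $b,b'\in\Sigma$, going out along $[b,b']^+$ and returning along $[b',b]^-$
traces an oriented Jordan curve. Let $D(b,b')$ be the open disk on its right.

\begin{lemma}[Two sides]\label{lemma:sides}
The $+$ order and the $-$ order are opposite. In the $+$ order, the open interval
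$(b,b')$ is $\Sigma\cap D(b,b')$.
\end{lemma}
\begin{proof}
Let $c$ be a third seam point; it is not on the curve. For either sign, the leg that runs from
$[b,b']^\pm$ to $c$ in $Z^\pm\cup\Sigma$ meets the curve only at its initial point. So both legs
leave the curve on the side that contains $c$. When the two arcs are directed from $b$ to $b'$,
the disk $D(b,b')$ is on the right of $[b,b']^+$ and on the left of $[b,b']^-$. Now apply (P1).
\end{proof}

From now on $\Sigma$ has the $+$ order, and $\Su$ denotes its order completion.

\begin{proposition}[Circle]\label{proposition:circle}
The completion $\Su$ is a circle in which $\Sigma$ is dense, and $G$ acts on it faithfully by
homeomorphisms.
\end{proposition}
\begin{proof}
The seam is $G$-invariant, and by Theorem~\ref{theorem:seam} it contains an orbit. This orbit is
countable and meets every disk $D(b,b')$, hence every interval $(b,b')$. By Cantor's theorem,
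a circular order with a countable subset meeting every such interval has a circle as its
completion. Each $g\in G$ preserves or reverses the order, according to its effect on the
orientation of $S^2$, and so extends to a homeomorphism of $\Su$. By (G2), a nontrivial
element fixes at most two points of $\Sigma$.
\end{proof}

\subsection{End circles}

\begin{lemma}[Branches meet the seam]\label{lemma:branch}
At least two seam points lie in each branch $H$ of $Z$.
\end{lemma}
\begin{proof}
Three seam points lie in three different branches at the center $y\in Z$ of their tripod.
By Lemma~\ref{lemma:minimal} we may translate them so that $y\in H$. The path-connected set
$Z-H$ is then contained in a single branch at $y$, so two of the three branches are contained
in $H$.
\end{proof}

\begin{proposition}[End circles]\label{proposition:ends}
The identity map of $\Sigma$ extends to $G$-equivariant isomorphisms $S^1(Z^\pm)\to\Su$, which
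preserve the circular order for $Z^+$ and reverse it for $Z^-$.
\end{proposition}
\begin{proof}
Reverse the order on $\EE(Z^-)$. By Lemma~\ref{lemma:sides}, for either half $Z$ the order on
$\EEbar(Z)$ now restricts to the chosen order on $\Sigma$.

We claim that every nonempty open interval of $\EEbar(Z)$ contains two seam points. The points
added in the completion are limits of ends from both sides, so it is enough to consider an
interval $(e_1,e_2)$ that is bounded by ends and contains an end $e$. For large $K$, neither
$e_1$ nor $e_2$ lies in the branch $e(K)$. The ends that do lie in it form an interval
containing $e$, so they all belong to $(e_1,e_2)$. The claim follows from
Lemma~\ref{lemma:branch}.

Each $x\in\EEbar(Z)-\Sigma$ determines a cut in $\Sigma$, and since $\Sigma$ is dense in $\Su$
this cut sits at exactly one point $\pi(x)\in\Su$. Put $\pi(b)=b$ for $b\in\Sigma$. The map $\pi$
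is monotone and equivariant, and it is onto because $\EEbar(Z)$ is complete. Again by density,
distinct points $x,x'$ have different images if and only if each of $(x,x')$ and $(x',x)$
contains two seam points. By the claim, this happens if and only if neither interval is empty.
So $\pi$ identifies the two points of each gap, and nothing else.
\end{proof}

\subsection{Laminations}

A {\em lamination} of a circle is a closed set of unordered pairs of distinct points, no two of
which link. For a branch $H$ of $Z$, let $I(H)\subset\Su$ be the closure of the image of the ends
lying in $H$. These ends form an interval, which includes two seam points and omits two others
(apply Lemma~\ref{lemma:branch} to $H$ and to a second branch at the same point). So $I(H)$ is an
arc with two distinct endpoints, and a seam point other than these endpoints belongs to $I(H)$
if and only if it lies in $H$.

As in \cite{Zippers}, let $\Lambda^\pm$ be the closure of the set of pairs $\partial I(H)$, where
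$H$ ranges over the branches of $Z^\pm$.

\begin{lemma}[Laminations]\label{lemma:laminations}
Each of $\Lambda^\pm$ is a nonempty $G$-invariant lamination.
\end{lemma}
\begin{proof}
Invariance is clear, and linking is an open condition. So it suffices to show that
$\partial I(H)$ and $\partial I(H')$ do not link when $H,H'$ are branches of the same half $Z$.
If they did, the four arcs between these four points would contain seam points lying in
$H$ only, in $H'$ only, in both, and in neither. Thus each of $H$ and $Z-H$ would meet both $H'$
and $Z-H'$. But one of the path-connected sets $H$ and $Z-H$ misses the point at which $H'$ is a
branch, and is therefore contained in $H'$ or disjoint from it.
\end{proof}

\subsection{Main Theorem}

Propositions~\ref{proposition:circle} and~\ref{proposition:ends} and
Lemma~\ref{lemma:laminations} involve no choices beyond the orientation of $S^2$, and changing
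this merely reverses every circular order. Together they prove:

\begin{theorem}[Universal circle]\label{theorem:circle}
Suppose $Z^\pm$ is a minimal zipper for a hyperbolic 3-manifold $M$. The order completion
$\Su$ of its seam is a circle, and the end circles of $Z^+$ and of $Z^-$ are both
canonically and equivariantly isomorphic to it. The group $\pi_1(M)$ acts faithfully on
$\Su$ by homeomorphisms, and preserves the laminations $\Lambda^\pm$ determined by $Z^\pm$.
\end{theorem}

\begin{remark}
The isomorphisms are canonical in the strongest sense: they are the only equivariant
homeomorphisms between these circles. To see this, apply Lemma~\ref{lemma:shrink} to the closures
of the disks $D(b,b')$. By Lemma~\ref{lemma:sides}, any closed arc of $\Su$ can be translated into
any open arc (so in particular every orbit is dense). Suppose a homeomorphism $\phi$ of $\Su$
commutes with $G$ and moves some point $s$. Choose an open arc $J$ disjoint from $\phi(J)$, and an
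element $g$ that takes both $s$ and $\phi(s)$ into $J$. Then $g\phi(s)=\phi(gs)$ belongs to
$J\cap\phi(J)$, which is absurd. It follows that our identification of $S^1(Z^+)$ with $S^1(Z^-)$
is the same as the one constructed from bridges in \cite{Zippers}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHLZ}
Y. An, Y. M. He, Z. Li and R. Zhong,
{\em Zippers for expanding Thurston maps},
arXiv:2611.41504.

\bibitem{Calegari_Gwynne}
D. Calegari and E. Gwynne,
{\em CaTherine wheels from trees and Liouville quantum gravity},
arXiv:2604.17170.

\bibitem{Zippers}
D. Calegari and I. Loukidou,
{\em Zippers},
arXiv:2411.15610.

\bibitem{Wheels}
D. Calegari and I. Loukidou,
{\em CaTherine wheels},
arXiv:2604.24619.

\bibitem{Cannon_Thurston}
J. Cannon and W. Thurston,
{\em Group invariant Peano curves},
Geom. Topol. {\bf 11} (2007), 1315--1355.

\bibitem{Frankel}
S. Frankel,
{\em Quasigeodesic flows and M\"obius-like groups},
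J. Differential Geom. {\bf 93} (2013), 401--429.

\bibitem{Kim}
K. Kim,
{\em Eclipses on zippers},
arXiv:2604.21792.

\bibitem{Moise}
E. Moise,
{\em Geometric topology in dimensions 2 and 3},
Graduate Texts in Mathematics 47, Springer, 1977.

\bibitem{Ratcliffe}
J. Ratcliffe,
{\em Foundations of hyperbolic manifolds},
2nd ed., Graduate Texts in Mathematics 149, Springer, 2006.

\bibitem{Serre}
J.-P. Serre,
{\em Trees},
Springer, 1980.

\end{thebibliography}

\end{document}
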